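\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\G{\mathcal{G}}
\let\eps\varepsilon

\begin{document}

\title{Reconstructing random jigsaws: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colour the edges of an $n\times n$ grid at random with $q$ colours, and break it into $n^2$ tiles, each showing the four colours at one vertex. Balister, Bollob\'as and Narayanan, and independently Martinsson, proved that the number of colours needed for the tiles to determine the colouring with high probability is linear in $n$. We give a short and self-contained proof of this theorem. The earlier proofs analyse small windows of the jigsaw and treat its boundary separately; ours is a single union bound over rearrangements of the whole jigsaw.
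\end{abstract}

\maketitle

\section{Introduction}

When is a combinatorial object determined by the unordered collection of its parts? In the worst case such questions can be very hard, as the graph reconstruction conjecture of Kelly~\cite{kelly} and Ulam~\cite{ulam} illustrates. They are often more tractable for random objects: Bollob\'as~\cite{bollobas} showed that almost every graph is determined by three of its vertex-deleted subgraphs. This note concerns a question of the second kind, which comes from the work of Mossel and Ross~\cite{mr} on shotgun assembly.

Let $[n]=\{1,\dots,n\}$. The \emph{extended grid} consists of the $2n(n+1)$ edges of the lattice $\Z^2$ that have at least one end in $[n]^2$, and an \emph{$(n,q)$-jigsaw} is a colouring $J$ of these edges with colours from $[q]$. The \emph{tile} $J_v$ at a vertex $v\in[n]^2$ lists the colours of the edges above, to the right of, below and to the left of $v$, in that order. The multiset of all $n^2$ tiles is the \emph{deck} of $J$, and $J$ is \emph{reconstructible} if no other $(n,q)$-jigsaw has the same deck. Let $J(n,q)$ be a uniformly random $(n,q)$-jigsaw, where $q=q(n)\ge2$.

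\begin{problem}[Mossel and Ross]
How many colours are needed for the deck of $J(n,q)$ to determine it with probability tending to $1$?
\end{problem}

Mossel and Ross showed that $o(n^{2/3})$ colours are too few and that $\omega(n^2)$ colours are enough. The upper bound was reduced to $n^{1+\eps}$, for any fixed $\eps>0$, by Bordenave, Feige and Mossel~\cite{bfm} and by Nenadov, Pfister and Steger~\cite{nps}. Balister, Bollob\'as and Narayanan~\cite{bbn} then found the correct order of magnitude.

\begin{theorem}\label{main}
There are absolute constants $C,c>0$ for which the following hold as $n\to\infty$.
\begin{enumerate}
\item[(0)] If $2\le q\le cn$, then $\P(J(n,q)\text{ is reconstructible})\to0$.
\item[(1)] If $q\ge Cn$, then $\P(J(n,q)\text{ is reconstructible})\to1$.
\end{enumerate}
\end{theorem}

They obtained $c=1/\sqrt e$ and $C=10^{40}$. Independently, Martinsson~\cite{mart} proved the corresponding theorem for tiles that may be rotated, with the constants $2/\sqrt e$ and $2+\eps$. In both papers the $0$-statement is a quick count, and the work lies in the $1$-statement. The proof in~\cite{bbn} studies windows of logarithmic size through two families of `templates' and an isoperimetric inequality, assembles the centre of the jigsaw, and then extends the assembly to the boundary by a further argument. The proof in~\cite{mart} also uses windows and isoperimetry, together with a symmetry argument to control repeated colours, and it splits into three cases according to the size and position of a contour.

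Here we prove Theorem~\ref{main}, with $c=1/\sqrt e$ and $C=10^8$, using no windows, no isoperimetric inequality and no separate stage for the boundary. Suppose that the tiles can be rearranged into a different jigsaw, and consider the set of edges of the original that are cut in an optimal such rearrangement. Up to factors exponential in $m$, there are at most $(n^2/m)^{m/5}$ candidates of size $m$ for this set, and each is realised with probability at most $(m/q^2)^{m/4}$. It only remains to multiply and sum over $m$. The key observation, which gives the second estimate, is that a rearrangement is almost determined by its rows, and equally by its columns. We may therefore count rearrangements using whichever direction has fewer independent colour constraints, while the constraints in both directions must be satisfied.

Section~\ref{s:prelim} fixes our terminology, and Section~\ref{s:zero} recalls the proof of the $0$-statement. The two estimates above are proved in Section~\ref{s:count} and combined in Section~\ref{s:one}. Section~\ref{s:conc} comments on the sharp threshold.

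\begin{remark}
Several ingredients are borrowed, though all are proved below. The count in Section~\ref{s:zero} is that of~\cite{bbn,mart}, finished by Martinsson's convexity argument. Constraint graphs and Proposition~\ref{p:prob} are due to Bordenave, Feige and Mossel~\cite{bfm}; see also~\cite{nps}. Counting contours in the dual lattice goes back to Peierls~\cite{peierls} and is used in both~\cite{bbn} and~\cite{mart}, and the removal of contours of length four by exchanging equal tiles appears in~\cite{mart}. What appears to be new is the count in Proposition~\ref{p:rows}, and the global union bound that it permits.
\end{remark}

\section{Preliminaries}\label{s:prelim}

We assume throughout that $n\ge3$. Let $e_1=(1,0)$ and $e_2=(0,1)$, so that direction $1$ is horizontal and direction $2$ is vertical, and write $J(u,v)$ for the colour of the edge $\{u,v\}$. The $2n(n-1)$ edges with both ends in $[n]^2$ are called \emph{inner} edges.

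An \emph{assembly} is a permutation $\pi$ of $[n]^2$, which we think of as moving the tile at $v$ to the position $\pi(v)$. The \emph{displacement} of $v$ is $\pi(v)-v$. An inner edge is \emph{cut} by $\pi$ if its ends have different displacements, and $B(\pi)$ denotes the set of cut edges; this set is empty only for the identity. A \emph{join} of $\pi$ in direction $i$ is a pair $(u,w)$ of vertices of $[n]^2$ with
\[
\pi(w)=\pi(u)+e_i\qquad\text{and}\qquad w\ne u+e_i .
\]
Two adjacent positions receive either the ends of an uncut inner edge or a join, so $\pi$ has exactly $|B(\pi)|$ joins in all. We call $\pi$ \emph{feasible} for $J$ if the colours match across every join, that is, if $J(u,u+e_i)=J(w-e_i,w)$ whenever $(u,w)$ is a join in direction $i$.

We shall also use the dual picture. Draw a unit square centred at each vertex of $[n]^2$, and call the corners of these squares \emph{nodes}. There are $(n-1)^2$ \emph{inner nodes} and $4n$ \emph{boundary nodes}. The \emph{side} corresponding to an inner edge $\{u,v\}$ is the segment shared by the squares of $u$ and $v$; every side has an inner node as an end. Replacing edges by sides, we regard any set of inner edges as a graph on the nodes that it touches. Its components, cycles and degrees always refer to this graph.

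\begin{proposition}\label{p:walk}
A given node lies in at most $16^\ell$ connected graphs made up of $\ell$ sides.
\end{proposition}
\begin{proof}
Such a graph is traced out by a walk of length $2\ell$ that starts at the node and uses each side twice. There are at most $4^{2\ell}$ such walks.
\end{proof}

\section{Proof of the $0$-statement}\label{s:zero}

\begin{proof}[Proof of Theorem~\ref{main}(0)]
Let $2\le q\le n/\sqrt e$. Distinct reconstructible jigsaws have distinct decks, and a deck is a multiset of $n^2$ elements of $[q]^4$. Using $\binom ab\le(ea/b)^b$, we get
\[
\P(J(n,q)\text{ is reconstructible})\le\binom{n^2+q^4-1}{n^2}q^{-2n(n+1)}\le q^{-2n}g(q)^{n^2},
\]
where $g(x)=e/x^2+ex^2/n^2$. The function $g$ is convex for $x>0$, we have $g(2)\le1$ for $n\ge6$, and $g(n/\sqrt e)=1+e^2/n^2$. Hence $g(q)\le1+e^2/n^2$, and the probability is $O(4^{-n})$.
\end{proof}

\section{Counting assemblies}\label{s:count}

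We first identify and count the sets of cut edges that need to be considered, and then bound the probability that a given set is realised.

\subsection{Cracks}
A \emph{crack} is a connected graph made up of one or more sides that is not a $4$-cycle and in which no inner node has degree one. A non-empty set of inner edges is \emph{admissible} if each of its components is a crack.

\begin{proposition}\label{p:admissible}
If $J$ is not reconstructible, then there is an assembly $\pi$, feasible for $J$, such that $B(\pi)$ is admissible.
\end{proposition}
\begin{proof}
Let $J'\ne J$ have the same deck as $J$. Say that $\pi$ \emph{turns $J$ into $J'$} if $J'_{\pi(v)}=J_v$ for all $v$, and among such assemblies choose one that cuts the fewest edges. It is feasible for $J$ and is not the identity, so $B(\pi)$ is non-empty. The four sides at an inner node correspond to the edges of a cycle in the grid, and the displacement cannot change exactly once around a cycle. So no inner node has degree one in $B(\pi)$.

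Suppose that a component of $B(\pi)$ is a $4$-cycle, and so bounds the square of some vertex $v$. The eight vertices surrounding $v$ lie in $[n]^2$ and form a ring in the grid. The sides corresponding to the edges of this ring touch the component without belonging to it, so these edges are uncut, and the eight vertices have a common displacement $d$. Thus the four neighbours of $v$ are sent to the four neighbours of $v+d$. Let $w=\pi^{-1}(v+d)$; as the edges at $v$ are cut, $w\ne v$. A tile is determined by the four tiles adjacent to it, so $J_w=J'_{v+d}=J_v$. Also, every inner edge $\{w,w+z\}$ is cut, since otherwise $\pi(w+z)=v+d+z=\pi(v+z)$.

Now exchange the values of $\pi$ at $v$ and $w$. The new assembly still turns $J$ into $J'$. It cuts no edge that $\pi$ did not, and it does not cut the edges at $v$. This contradicts the choice of $\pi$.
\end{proof}

\begin{lemma}\label{l:sets}
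For $1\le m\le2n^2$, there are at most $(32e)^m(2n^2/m)^{m/5}$ admissible sets of size $m$.
\end{lemma}
\begin{proof}
By Proposition~\ref{p:walk}, there are at most $n^216^\ell$ cracks with $\ell$ sides. A crack with $\ell\le4$ sides has no cycle, so it is a tree whose leaves are boundary nodes; there are therefore at most $4n16^\ell$ of these. The only cracks with at most two sides are the four that cut off a corner tile.

Put $\rho=(m/2n^2)^{1/5}\le1$ and $x=\rho/32$, and note that $n^2\rho^5=m/2$ and $n\rho^3\le(n^2\rho^5)^{1/2}\le m$. Summing over all cracks $\Gamma$, with $|\Gamma|$ the number of sides, we have
\[
\sum_\Gamma x^{|\Gamma|}\le4x^2+4n\sum_{\ell=3}^4\Bigl(\frac\rho2\Bigr)^{\ell}+n^2\sum_{\ell\ge5}\Bigl(\frac\rho2\Bigr)^{\ell}
\le\frac1{256}+\frac{3n\rho^3}4+\frac{n^2\rho^5}{16}\le m .
\]
An admissible set is determined by its components. So if there are $A$ admissible sets of size $m$, then $Ax^m\le\prod_\Gamma(1+x^{|\Gamma|})\le e^m$, as required.
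\end{proof}

The rest of this section is devoted to our main lemma.

\begin{lemma}\label{l:main}
Let $B$ be a set of $m$ inner edges, where $1\le m\le q^2$. The probability that some assembly $\pi$ with $B(\pi)=B$ is feasible for $J(n,q)$ is at most $8m\,16^m(m/q^2)^{m/4}$.
\end{lemma}

\subsection{Constraint graphs}
For an assembly $\pi$ and $i\in\{1,2\}$, the \emph{constraint graph} $\G_i$ is the directed graph whose vertices are the edges of the extended grid in direction $i$, with an arc from $\{u,u+e_i\}$ to $\{w-e_i,w\}$ for each join $(u,w)$ in direction $i$. It has no loops, and all its in-degrees and out-degrees are at most one. It is therefore a disjoint union of directed paths and of directed cycles of length at least two. Deleting one arc from each cycle leaves a union of paths $\mathcal F_i$, and we write $\gamma_i=\gamma_i(\pi)$ for the number of arcs of $\mathcal F_i$.

\begin{proposition}\label{p:prob}
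If $\pi$ cuts $m$ edges, then $m/2\le\gamma_1+\gamma_2\le m$, and $\pi$ is feasible for $J(n,q)$ with probability $q^{-\gamma_1-\gamma_2}$.
\end{proposition}
\begin{proof}
The two constraint graphs have $m$ arcs in total, and at most half of these are deleted. The assembly is feasible precisely when each path of $\mathcal F_1$ and $\mathcal F_2$ is monochromatic. These paths are disjoint, and a path with $k$ arcs is monochromatic with probability $q^{-k}$.
\end{proof}

\subsection{Rows}
The next proposition shows that one of the two constraint graphs is enough for counting assemblies.

\begin{proposition}\label{p:rows}
Let $B$ be a set of $m\ge1$ inner edges, let $i\in\{1,2\}$ and let $s\ge0$. At most $4\cdot16^mm^s$ assemblies $\pi$ satisfy $B(\pi)=B$ and $\gamma_i(\pi)=s$.
\end{proposition}
\begin{proof}
By symmetry we may take $i=1$. We specify $\pi$ in three steps.

First, we find the tails and heads of the arcs of $\G_1$. Deleting $B$ breaks the grid on $[n]^2$ into at most $m+1$ connected pieces, on each of which $\pi$ is a translation. Specify for each piece whether its image meets the first column and whether it meets the last; there are at most $4^{m+1}$ choices. A piece can meet the last column only in its rightmost vertices, so we now know which vertices are sent to the last column. The edge $\{u,u+e_1\}$, with $u\in[n]^2$, is the tail of an arc exactly when $u$ is not sent there and this edge is not an uncut inner edge. So we know the set of tails, and likewise the set of heads. Each has size at most $m$.

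Second, we find $\G_1$. Specify the $s$ tails whose arcs lie in $\mathcal F_1$, and the head of each of these arcs; there are at most $2^mm^s$ choices. Every remaining arc closes a cycle, so it runs from its tail to the start of the path of $\mathcal F_1$ that ends at that tail. This determines $\G_1$, and hence all the horizontal joins.

Third, we order the rows. The horizontal joins and the uncut horizontal edges tell us which vertex, if any, is placed immediately to the right of each vertex, so we know the $n$ rows of the assembly. Each uncut vertical edge tells us that one of these rows lies immediately above another, and these relations glue the rows into $t\le n$ strips, say. Wherever two strips meet there are $n$ vertical joins, so $n(t-1)\le m$. The number of ways to order the strips is thus at most $t!\le n^{t-1}\le2^{n(t-1)}\le2^m$.

In all there are at most $4^{m+1}\cdot2^mm^s\cdot2^m=4\cdot16^mm^s$ choices.
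\end{proof}

\subsection{Proof of the main lemma}
\begin{proof}[Proof of Lemma~\ref{l:main}]
Classify the assemblies with $B(\pi)=B$ according to the value $s=\min\{\gamma_1,\gamma_2\}$ and a direction $i$ with $\gamma_i=s$. Since $0\le s\le m/2$, there are at most $2m$ classes. Fix one, and put $r=\max\{2s,m/2\}$. By Proposition~\ref{p:prob}, each assembly in the class has $\gamma_1+\gamma_2\ge r$, and so is feasible with probability at most $q^{-r}$. By Proposition~\ref{p:rows}, the probability that the class contains a feasible assembly is at most
\[
4\cdot16^mm^sq^{-r}\le4\cdot16^m(m/q^2)^{r/2}\le4\cdot16^m(m/q^2)^{m/4},
\]
where we used first $s\le r/2$, and then $m\le q^2$ and $r\ge m/2$. Summing over the classes proves the lemma.
\end{proof}

\section{Proof of the $1$-statement}\label{s:one}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $q\ge10^8n$. By Proposition~\ref{p:admissible}, it suffices to show that $J(n,q)$ is unlikely to have a feasible assembly whose set of cut edges is admissible. For $1\le m\le2n^2$, Lemmas~\ref{l:sets} and~\ref{l:main} bound the probability of such an assembly with $m$ cut edges by
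\begin{equation}\label{e:term}
(32e)^m\Bigl(\frac{2n^2}m\Bigr)^{m/5}\cdot8m\,16^m\Bigl(\frac m{q^2}\Bigr)^{m/4}
=8m\,K^m\Bigl(\frac m{2n^2}\Bigr)^{m/20},
\end{equation}
where $K=512e\,(2n^2/q^2)^{1/4}<1/2$. Hence
\[
\P(J(n,q)\text{ is not reconstructible})\le\sum_{m=1}^{2n^2}8m\,2^{-m}\Bigl(\frac m{2n^2}\Bigr)^{1/20}=O\bigl(n^{-1/10}\bigr).\qedhere
\]
\end{proof}

\section{Conclusion}\label{s:conc}

Balister, Bollob\'as and Narayanan~\cite{bbn} conjectured that Theorem~\ref{main} holds for every $C>1/\sqrt e$, and Martinsson~\cite{mart} made the analogous conjecture for his model. The sharp threshold is described as open in the recent paper~\cite{ggj}, and we do not determine it here. Our constant is also much larger than Martinsson's.

The large constant is needed only for assemblies that cut a positive proportion of the edges. Indeed, if $q\ge an$ for any fixed $a>0$, then $K$ is bounded, so there is a $\delta=\delta(a)\in(0,\min\{1,a^2\})$ with $K\delta^{1/20}\le1/2$. The terms~\eqref{e:term} with $m\le\delta n^2$ then sum to $O(n^{-1/10})$. As the assembly in Proposition~\ref{p:admissible} was chosen to cut the fewest edges, it follows that, with probability tending to $1$, every assembly that turns $J(n,q)$ into a different jigsaw cuts more than $\delta n^2$ edges. To prove the conjecture, it remains to rule out these assemblies when $q\ge(1/\sqrt e+\eps)n$.

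\end{document}
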